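\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\dimh}{\dim_{H}}
\newcommand{\ldimm}{\underline{\dim}_{M}\,}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}

\title{Convex restrictions of H\"older functions:\\ several variables and higher orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buczolich proved that if a generic $f\in C_1^\alpha[0,1]$, $0\le\alpha<2$, is convex or concave on $A$, then $\dimh A\le\ldimm A\le\max\{0,\alpha-1\}$. We extend this theorem to every dimension and to every order of convexity. On $[0,1]^d$ the exact bound is $\max\{d-1,d(\alpha-1)\}$. For $n$-convex restrictions on $[0,1]$, the known cases $n=1,2$ suggest the bound $\max\{0,\alpha-n+1\}$. We show that for $n\ge3$ and $0\le\alpha<n$ it can be lowered to $\max\{0,1-c_n(n-\alpha)\}$, where $c_n\ge\max\{6/5,c\sqrt n\}$. The order $\sqrt n$ is optimal: every $f\in C^\alpha[0,1]$ is $n$-convex or $n$-concave on a set of Hausdorff dimension at least $1-10^5\sqrt n\,(n-\alpha)$.
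\end{abstract}

\section{Introduction}

Kahane and Katznelson \cite{KK} studied the size of the sets on which a continuous function has a regular restriction. They, and independently M\'ath\'e \cite{Ma}, found restrictions of bounded variation on sets of Hausdorff dimension $1/2$. Angel, Balka, M\'ath\'e and Peres \cite{ABMP} obtained sharp restriction theorems for H\"older functions. (We write $\dimh$ for Hausdorff dimension and $\ldimm$ for lower Minkowski dimension. The function spaces are defined in Section \ref{secnot}.)

A function is \emph{$n$-convex} on $A$ if its divided differences $f[x_0,\dots,x_n]$ are non-negative for all distinct $x_0,\dots,x_n\in A$. It is \emph{$n$-concave} if $-f$ is $n$-convex. Thus $n=1$ is monotonicity and $n=2$ is ordinary convexity. The following problem goes back to Agronsky, Bruckner, Laczkovich and Preiss \cite{ABLP}.

\medskip
{\it Must a continuous function be $n$-convex or $n$-concave on some non-empty perfect set?}
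\medskip

The answer is yes for $n=1$ (Filipczak \cite{Fi}) and $n=2$ (Buczolich \cite{B88}). For $n=3$ it is no, even for Lipschitz functions (Olevski\u{\i} \cite{Ol}). Laczkovich \cite{La} found another difference between $n\le2$ and $n\ge3$, concerning $n$-convexity on sets of positive measure.

The dimension problem for $n=1,2$ was solved by Buczolich \cite{B}. For these $n$ and $0\le\alpha<n$, a generic $f\in C_1^\alpha[0,1]$ is $n$-convex or $n$-concave only on sets with
\begin{equation}\label{old}
\dimh A\le\ldimm A\le\max\{0,\alpha-n+1\},
\end{equation}
and for every $f\in C^\alpha[0,1]$ some such set has Hausdorff dimension at least the right-hand side. He treated the upper Minkowski dimension of convex restrictions in \cite{Bup}, and convex hulls of generic continuous functions of several variables in \cite{Bhull}. We know of no earlier sharp form of \eqref{old} for H\"older functions of several variables or for $n\ge3$. These two cases are the subject of this paper.

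Section \ref{secd} deals with ordinary convexity on $[0,1]^d$. By Theorem \ref{thd}, a generic $f\in C_1^\alpha([0,1]^d)$, $0\le\alpha<2$, is convex or concave only on sets with
$$\dimh A\le\ldimm A\le\max\{d-1,\ d(\alpha-1)\}.$$
By Theorem \ref{thdlow} this value is attained. The case $d=1$ is the theorem of \cite{B} on convex restrictions. For $d\ge2$ and $1<\alpha<2$ the value is smaller than the $d-1+(\alpha-1)$ suggested by slicing along lines, and the transition occurs at $\alpha=2-1/d$.

Section \ref{secn} deals with $n$-convexity on $[0,1]$ for $n\ge3$. Here the right-hand side of \eqref{old} is never sharp when it is positive. Theorem \ref{thup} replaces it by $\max\{0,1-c_n(n-\alpha)\}$, where $c_n\ge\max\{6/5,c\sqrt n\}$ and $c>0$ is absolute. Theorem \ref{thlow} gives a lower bound of the same form for all functions. To combine them, put
$$D_n(\alpha)=\inf_{f\in C^\alpha[0,1]}\ \sup\{\dimh A:\ f|_A\text{ is $n$-convex or $n$-concave}\}.$$
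Theorem \ref{thD} shows that the generic function attains this infimum, and that
$$1-D_n(\alpha)\asymp\min\{1,\ \sqrt n\,(n-\alpha)\}\qquad(n\ge3,\ 0\le\alpha<n)$$
with absolute constants. In particular $D_n$ vanishes on a range which extends beyond $\alpha=n-1$. For instance, $D_3(\alpha)=0$ for $\alpha\le13/6$, while $D_3(\alpha)>0$ for $\alpha\ge2.35$ by Proposition \ref{prop3}. We do not determine the exact value of $D_n(\alpha)$ where it is positive, and the numerical constants are not optimized.

Finally we return to the problem of \cite{ABLP}. For functions in $C^\alpha[0,1]$ the answer is yes when $n-\alpha<10^{-5}/\sqrt n$, by Theorem \ref{thlow}. By Theorem \ref{thperf} it is no when $n$ is large and $n-\alpha\ge540/\sqrt n$.

The category arguments follow the scheme of \cite{B}: a smooth function is perturbed by a rapidly oscillating periodic one. Self-affine and Cantor-type functions were used in restriction problems in \cite{ABMP} and \cite{Bup}. Other classical tools are credited where they appear.

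\section{Notation and preliminary results}\label{secnot}

Let $Q=[0,1]^d$. For $0<\beta<1$ put $[g]_\beta=\sup_{x\ne y}|g(x)-g(y)|/|x-y|^\beta$. If $\alpha=k+\beta$ with an integer $k\ge0$, then $C^\alpha(Q)$ consists of the $f\in C^k(Q)$ with $\cL^\alpha(f)=[D^kf]_\beta<\infty$. Its norm is $\|f\|_{C^k}+\cL^\alpha(f)$. As in \cite{B}, $C_1^\alpha(Q)$ is the set $\{\cL^\alpha\le1\}$ with the complete metric inherited from $C^k(Q)$. For integer $\alpha$ we put $\cL^\alpha=0$ and $C_1^\alpha=C^\alpha$. A property is \emph{generic} if it holds on a dense $G_\delta$ set.

Smooth functions $f_0$ with $\cL^\alpha(f_0)<1$ are dense in $C_1^\alpha(Q)$: dilate, mollify, and multiply by a constant slightly less than $1$. If $\Phi$ is small in $C^{\alpha'}$ for some $\alpha'\ge\alpha$, then $f_0+\Phi$ belongs to $C_1^\alpha(Q)$ and is close to $f_0$. All our density statements are obtained in this way. Since $f\mapsto-f$ is an isometry, generic upper bounds need only be proved in the convex case.

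We denote Hausdorff measure by $\cH^s$, and the least number of open balls of radius $r$ covering $A$ by $\cN_r(A)$. Thus
$$\dimh A\le\ldimm A=\liminf_{r\to0}\frac{\log\cN_r(A)}{\log(1/r)}.$$
We use two facts from \cite{Fa}. If $[g]_\beta<\infty$, then $\cH^s(g(A))\le C\cH^{s\beta}(A)$. If a compact set $A\subset\R$ carries a non-zero measure $\mu$ with $\mu(V)\le C|V|^s$ for all intervals $V$, then $\cH^s(A)>0$.

In the rest of this section $d=1$ and $n\ge2$. Let $\cA_n(f)$ be the family of sets on which $f$ is $n$-convex. For continuous $f$ it is stable under closure. Passing to the limit in divided differences with distinct nodes also gives the following.
\begin{equation}\label{limit}
\begin{gathered}
\text{If $f_j\to f$ uniformly and compact sets $A_j\in\cA_n(f_j)$ converge}\\
\text{to $A$ in the Hausdorff metric, then $A\in\cA_n(f)$.}
\end{gathered}
\end{equation}

Let $f\in C^{n-1}[0,1]$ and $h=f^{(n-1)}$. The Hermite--Genocchi formula (see \cite{dB}) states that
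\begin{equation}\label{HG}
(n-1)!\,f[x_1,\dots,x_n]=\E\,h(\lambda_1x_1+\dots+\lambda_nx_n),
\end{equation}
where $\lambda$ is uniformly distributed on the simplex $\{\lambda_j\ge0,\ \sum\lambda_j=1\}$. The nodes may coincide. Put $U_i=\lambda_1+\dots+\lambda_i$. Then $U_0=0$ and $U_n=1$, and for $0<i<n$ the variable $U_i$ has the beta density
$$p_i(u)=(n-1)\binom{n-2}{i-1}u^{i-1}(1-u)^{n-1-i}\le n .$$
We have $\E U_i=i/n$ and $\operatorname{Var}U_i\le1/(4n)$. For $a<b$ set
$$H_i(a,b)=\E\,h\big(a+(b-a)U_i\big),\qquad i=0,\dots,n.$$
We call the pair $a,b$ \emph{good} if $H_0(a,b)\le H_1(a,b)\le\dots\le H_n(a,b)$. With $B_i(u)=\binom{n-1}{i}u^i(1-u)^{n-1-i}$, integration by parts gives
\begin{equation}\label{bern}
H_{i+1}(a,b)-H_i(a,b)=\int_a^bB_i\Big(\frac{t-a}{b-a}\Big)\,dh(t).
\end{equation}

\begin{lemma}\label{lempairs}
Let $f\in C^{n-1}[0,1]$, and let $\omega$ be the modulus of continuity of $h=f^{(n-1)}$.

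(i) Suppose that $a<b$ and that $A\in\cA_n(f)$ contains points $x_1<\dots<x_n<y_1<\dots<y_n$ with $|x_k-a|\le\tau$ and $|y_k-b|\le\tau$ for all $k$. Then $H_j(a,b)\ge H_i(a,b)-2\omega(\tau)$ whenever $i<j$.

(ii) If every pair of points of $A$ is good, then $A\in\cA_n(f)$.
\end{lemma}

\begin{proof}
(i) The numbers $(n-1)!f[x_{i+1},\dots,x_n,y_1,\dots,y_i]$ are non-decreasing in $i$. By \eqref{HG} they differ from $H_i(a,b)$ by at most $\omega(\tau)$.

(ii) We use Popoviciu's refinement argument (see \cite{dB}). Let $x_0<\dots<x_n$ lie in $A$. We may replace $f$ by a polynomial with the same derivatives up to order $n-1$ at these points. Form the non-decreasing sequence in which each $x_j$ occurs $n$ times. By goodness and \eqref{HG}, the divided difference on any $n+1$ consecutive terms is non-negative.

If a subsequence of $n+1$ terms skips a term, insert that term. We get $z_0\le\dots\le z_{n+1}$, where $z_0<z_{n+1}$ and the new term is $z_k$, $0<k<n+1$. Then
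$$f[z_0,\dots,\widehat{z_k},\dots,z_{n+1}]=\frac{(z_k-z_0)f[z_0,\dots,z_n]+(z_{n+1}-z_k)f[z_1,\dots,z_{n+1}]}{z_{n+1}-z_0}.$$
Induction on the difference between the last and first index shows that every subsequence of $n+1$ terms has a non-negative divided difference. In particular $f[x_0,\dots,x_n]\ge0$.
\end{proof}

The next lemma is the source of the factor $\sqrt n$ in the lower bound.

\begin{lemma}\label{lemsqrt}
Put $\eta=(2n)^{-1/2}$. The pair $a<b$ is good if for some $s>0$
$$|h(t)-h(z)-s(t-z)|\le\eta s\sqrt{(b-a)|t-z|}\qquad(z\in\{a,b\},\ t\in[a,b]).$$
\end{lemma}

\begin{proof}
We may assume that $[a,b]=[0,1]$, $s=1$ and $h(0)=0$. Put $\varphi(t)=h(t)-t$ and $N=n-1$. It suffices to show that $\Delta_i=|\E\varphi(U_{i+1})-\E\varphi(U_i)|\le1/n$ for $0\le i\le N$. By symmetry we assume $i\le N/2$, and we use only $|\varphi(t)|\le\eta\sqrt t$.

First, $\Delta_0\le\eta\sqrt{\E U_1}\le1/n$. For $i\ge1$ let $V$ have the density $p_V$ proportional to $u^{i-1}(1-u)^{N-i-1}$ on $[0,1]$. Then $\E V=i/N$, $\E(NV-i)^2=i(N-i)/n$, and
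$$p_{i+1}(u)-p_i(u)=\frac{N}{i(N-i)}(Nu-i)\,p_V(u).$$
By the Cauchy--Schwarz inequality,
$$\Delta_i\le\frac{\eta N}{i(N-i)}\sqrt{\frac iN}\sqrt{\frac{i(N-i)}n}=\eta\sqrt{\frac{N}{(N-i)n}}\le\frac1n.$$
\end{proof}

One construction serves for both generic upper bounds. Let $\cF$ be the set of continuous $h:[0,1]\to[0,1]$ with $h(0)=0$ and $h(1-t)=1-h(t)$. Suppose that $0<w\le1/2\le m<1$. Let $g$ be a continuous non-increasing function on $[w,1-w]$ with $g(w)=m$ and $g(1-t)=1-g(t)$. Define $S=S_{w,m,g}:\cF\to\cF$ by
$$Sh(t)=\begin{cases}m\,h(t/w),&0\le t\le w,\\ g(t),&w\le t\le1-w,\\ 1-m+m\,h((t-1+w)/w),&1-w\le t\le1.\end{cases}$$
This map contracts uniform distances by the factor $m$.

Let $S_k=S_{w_k,m_k,g_k}$, $k\ge1$, be chosen from finitely many such maps. Put
$$h_k=\lim_{j\to\infty}S_{k+1}\cdots S_j(\mathrm{id}),\qquad h=h_0,$$
and $W_k=w_1\cdots w_k$, $M_k=m_1\cdots m_k$, with $W_0=M_0=1$. There are $2^k$ \emph{basic intervals of level $k$}, each of length $W_k$. On each of them $h$ is a copy of $h_k$ of height $M_k$. Each consists of two \emph{children} of level $k+1$ and a possibly empty \emph{gap}, on which $h$ is non-increasing.

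\begin{lemma}\label{lemhol}
If $0<\beta<1$, every $g_k$ is $\beta$-H\"older and $M_k=O(W_k^\beta)$, then $h\in C^\beta[0,1]$.
\end{lemma}

\begin{proof}
Let $W_{k+1}<y-x\le W_k$. The basic intervals of level $k$ and the gaps between them tile $[0,1]$, and no two gaps are adjacent. Hence three tiles cover $[x,y]$. On a basic tile the oscillation of $h$ is $M_k=O((y-x)^\beta)$. On the gap of a basic interval of level $j$, the H\"older seminorm of $h$ is $M_jW_j^{-\beta}[g_{j+1}]_\beta=O(1)$.
\end{proof}

\section{Results about convex restrictions in several variables}\label{secd}

For $f\in C(Q)$ and $A\subset Q$, we call $f|_A$ \emph{convex} if $f(y)\le\sum t_jf(z_j)$ whenever $y\in A$ is a convex combination $\sum t_jz_j$ of points $z_j\in A$. The infimum of such sums then extends $f|_A$ to a finite convex function on the convex hull of $A$. A point $y\in A$ is either a boundary point or an interior point of this hull. So at least one of the following holds:
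\begin{align}
&\text{for some $\xi\ne0$,}&&\xi\cdot(z-y)\le0\quad\text{for all }z\in A;\label{alt1}\\
&\text{for some $p$,}&&f(z)\ge f(y)+p\cdot(z-y)\quad\text{for all }z\in A.\label{alt2}
\end{align}

\begin{lemma}\label{lemcube}
Let $Q'\subset Q$ be a cube of side $\ell$, and let $F\in C^2(Q')$. Suppose that $\partial_i^2F\le-\lambda<0$ and $\|D^2F\|\le\Lambda\lambda$ on $Q'$, for some fixed $i$. If $0<r\le\ell$, $|f-F|\le\lambda r^2/10$ on $Q'$, $A\subset Q'$ and $f|_A$ is convex, then
$$\cN_r(A)\le C(d,\Lambda)\,(\ell/r)^{d-1}.$$
\end{lemma}

\begin{proof}
Choose $\kappa=\kappa(\Lambda)\in(0,1/8)$ so that $v\cdot D^2F\,v\le-\lambda|v|^2/2$ on $Q'$ for all $v\in\Gamma$, where $\Gamma$ is the set of positive multiples of vectors in $B(e_i,4\kappa)\cup B(-e_i,4\kappa)$. Fix a finite $\kappa$-net $V$ of $\{1\le|v|\le2\}$. Let $P\subset A$ be a maximal set whose points are at least $r$ apart.

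For each $y\in P$ there is a unit vector $\xi$ such that
\begin{equation}\label{half}
\xi\cdot(z-y)\le0\quad\text{whenever }z\in P\text{ and }z-y\in\Gamma.
\end{equation}
This is clear in case \eqref{alt1}. In case \eqref{alt2}, Taylor's formula gives for these $z$
$$(p-\nabla F(y))\cdot(z-y)\le\frac{\lambda r^2}5-\frac{\lambda|z-y|^2}4<0.$$
So we normalize $p-\nabla F(y)$, or take any $\xi$ if there is no such $z$.

Choose $e=\pm e_i$ with $\xi\cdot e\ge0$. The open ball $B(e+2\kappa\xi,2\kappa)$ lies in $\Gamma\cap\{v:\xi\cdot v>0\}$, and it contains $B(v(y),\kappa)$ for some $v(y)\in V$. By \eqref{half}, no $z-y$ with $z\in P$ is a positive multiple of a vector in $B(v(y),\kappa)$.

If $y\ne z$ and $v(y)=v(z)=v$, this applies to both $z-y$ and $y-z$. Hence the projections of $y$ and $z$ to $v^\perp$ are at least $\kappa r/2$ apart. These projections lie in a set of diameter at most $\sqrt d\,\ell$. So each $v\in V$ is used by at most $C(d,\Lambda)(\ell/r)^{d-1}$ points of $P$.
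\end{proof}

Next we construct a function which has a uniformly concave direction at every point outside a small Cantor set.

\begin{lemma}\label{lemPsi}
Let $0<\beta<\delta<1$. There are a non-empty closed $1$-periodic set $E\subset\R$ with $\cN_r(E\cap[0,1])=O(r^{-\delta})$, and a $\Z^d$-periodic function $\Psi\in C^{1+\beta}(\R^d)$, with the following properties. Put $\rho(x)=\max_j\dist(x_j,E)$. On $\{\rho>0\}$ the function $\Psi$ is smooth, $\|D^2\Psi\|\le C\rho^{\beta-1}$, and
$$\partial_i^2\Psi(x)\le-\tfrac14\rho(x)^{\beta-1}\quad\text{whenever }\dist(x_i,E)\ge\tfrac12\rho(x).$$
\end{lemma}

\begin{proof}
Put $w=2^{-1/\delta}$ and $m=w^\beta>1/2$. Let $g$ decrease from $m$ to $1-m$ on $[w,1-w]$, with $g'(t)=-c\min\{t-w,1-w-t\}^{\beta-1}$ for the appropriate $c>0$. Take $S_k=S_{w,m,g}$ for all $k$. Lemma \ref{lemhol} gives $h\in C^\beta[0,1]$.

Let $E$ be the periodic extension of the Cantor set defined by the basic intervals. By self-similarity $h'(t)=-c\dist(t,E)^{\beta-1}$ on every gap. Since $\int_0^1h=1/2$, the function $\phi(t)=c^{-1}\int_0^t(h(u)-u)\,du$ extends to a $1$-periodic $C^{1+\beta}$ function. Off $E$ it is $C^2$ and satisfies $\phi''(t)\le-\dist(t,E)^{\beta-1}$.

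We apply Whitney's regularization to $G(x)=\sum_j\phi(x_j)$. Note that $\rho\le1/2$. Take a smooth periodic partition of unity $(\chi_k)_{k\ge0}$ on $\{\rho>0\}$, with $\chi_k$ supported in $\{2^{-k-2}\le\rho\le2^{-k}\}$ and $|D^j\chi_k|\le C2^{jk}$ for $j=1,2$. For $0<\tau<1/8$ let $G_k$ be the convolution of $G$ with a standard even mollifier of radius $\tau2^{-k}$. Then
$$|D^j(G_k-G)|\le C(\tau2^{-k})^{1+\beta-j}\quad(j=0,1),\qquad\|D^2G_k\|\le C(\tau2^{-k})^{\beta-1}.$$
Put $\Psi=\sum\chi_kG_k$ on $\{\rho>0\}$, and $\Psi=G$ on $E^d$. The derivatives of the $\chi_k$ sum to zero, so
$$D^2\Psi=\sum_k\chi_kD^2G_k+O(\tau^\beta\rho^{\beta-1}),$$
with a constant independent of $\tau$.

Suppose that $\chi_k(x)\ne0$ and $\dist(x_i,E)\ge\rho(x)/2$. Then $\partial_i^2G_k(x)$ is an average of values $\phi''(t)$ with $0<\dist(t,E)\le2\rho(x)$, so it is at most $-\rho(x)^{\beta-1}/2$. Fixing a small $\tau$ gives both estimates for $D^2\Psi$.

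Finally, $\Psi-G=O(\rho^{1+\beta})$ and $\nabla(\Psi-G)=O(\rho^\beta)$. Hence $\Psi\in C^1$, and $|\nabla\Psi(x)-\nabla\Psi(y)|\le C|x-y|^\beta$ when $|x-y|\ge\rho(x)/2$. When $|x-y|<\rho(x)/2$, the same inequality follows from the bound on $D^2\Psi$.
\end{proof}

\begin{theorem}\label{thd}
Let $d\ge1$ and $0\le\alpha<2$. For a generic $f\in C_1^\alpha([0,1]^d)$, every set $A$ on which $f$ is convex or concave satisfies
$$\dimh A\le\ldimm A\le\max\{d-1,\ d(\alpha-1)\}.$$
\end{theorem}

\begin{proof}
Denote the right-hand side by $s_0$, and let $s_0<s<d$. Apply Lemma \ref{lemPsi} with $\delta=s/d$ and $\max\{0,\alpha-1\}<\beta<\delta$. For a smooth $f_0$ with $\cL^\alpha(f_0)<1$ and a large integer $K$, put
$$F(x)=f_0(x)+8\big(1+\sup\|D^2f_0\|\big)K^{-2}\Psi(Kx).$$
The $C^{1+\beta}$ norm of $F-f_0$ is $O(K^{\beta-1})$. So these functions $F$ give a dense subset of $C_1^\alpha(Q)$.

Fix such an $F$; the constants below may depend on it. Let
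$$\rho_K(x)=\rho(Kx)/K=\max_j\dist(x_j,E/K).$$
Since $\rho^{\beta-1}\ge1$, on $\{\rho_K>0\}$ we have $\|D^2F\|\le C(K\rho_K)^{\beta-1}$. We also have $\partial_i^2F\le-(K\rho_K)^{\beta-1}$ wherever $\dist(x_i,E/K)\ge\rho_K(x)/2$.

For a dyadic number $\ell\le1$, consider the dyadic cubes of side $\ell$ in $Q$ which contain a point $x^0$ with $4\ell<\rho_K(x^0)\le8\ell$. There are $O(\ell^{-s})$ of them. On such a cube $3\ell\le\rho_K\le9\ell$. If the index $i$ realizes the maximum defining $\rho_K(x^0)$, then throughout the cube
$$\dist(x_i,E/K)\ge\rho_K(x^0)-\ell\ge\rho_K(x)/2 .$$
Thus Lemma \ref{lemcube} applies with $\lambda=(9K\ell)^{\beta-1}\ge1/(9K)$, and with $\Lambda$ independent of the cube and of $\ell$.

Let $0<r<1$. The cubes with $\ell\ge r$ cover $Q\cap\{\rho_K>8r\}$. The rest of $Q$ is covered by $O(r^{-s})$ balls of radius $r$. Therefore, if $\|f-F\|_\infty<r^2/(90K)$ and $f|_A$ is convex, then
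\begin{equation}\label{countd}
\cN_r(A)\le Cr^{-s}+C\sum_{\ell\ge r}\ell^{-s}(\ell/r)^{d-1}\le C'r^{-s},
\end{equation}
because $s>d-1$.

Let $\cG_j$ be the interior of the set of $f$ for which there is $r<1/j$ such that $\cN_r(A)\le r^{-s_0-1/j}$ whenever $f|_A$ is convex. Taking $s<s_0+1/j$ and a small $r$ in \eqref{countd}, we see that $\cG_j$ is dense. Every $f\in\bigcap_j\cG_j$ satisfies the required bound for convex restrictions.
\end{proof}

The bound is attained for the generic function. Part (ii) below is Alexandrov's classical argument with the gradient image of a contact set. Its one-dimensional form is used in \cite{B}.

\begin{theorem}\label{thdlow}
(i) Every $f\in C(Q)$ is constant on a compact set $A$ with $\cH^{d-1}(A)>0$.

(ii) Let $1<\alpha<2$. Every $f$ in a dense open subset of $C_1^\alpha(Q)$ is convex on a compact set $A$ with $\cH^{d(\alpha-1)}(A)>0$.
\end{theorem}

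\begin{proof}
(i) If $f$ is not constant, choose interior points $a,b$ and a number $c$ with $f(a)<c<f(b)$. For all small $v\perp b-a$, the segment $[a+v,b+v]$ meets $\{f=c\}$. So a projection of this level set contains a $(d-1)$-dimensional ball.

(ii) Consider the $f$ for which $\min_B(f-L)<\min_{\partial B}(f-L)$ for some closed ball $B\subset Q$ and some affine $L$. They form an open set. To see that it is dense, take an interior point $x_0$ and a smooth compactly supported $\zeta$ which equals $|x|^2$ near $0$. If $f_0$ is smooth and $\Lambda$ is large, then $f_0+\Lambda r^2\zeta((x-x_0)/r)$ has a positive definite Hessian at $x_0$. The perturbation has $C^\alpha$ norm $O(r^{2-\alpha})$ as $r\to0$.

Given $f$, $B$ and $L$ as above, choose $\eps>0$ so that for $|p|\le\eps$ all minimizers of $f(x)-L(x)-p\cdot x$ on $B$ are interior. Let $A$ be the compact set of all these minimizers. At each point of $A$ the tangent plane lies below $f$ on $B$, so $f|_A$ is convex. The set $\nabla f(A)$ contains a ball and $\nabla f$ is $(\alpha-1)$-H\"older. Hence $\cH^{d(\alpha-1)}(A)>0$.
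\end{proof}

For $d\ge2$ the generic value is not a lower bound for all functions. By Lemma \ref{lemcube}, $x_1^2-x_2^2$ is convex or concave only on sets of dimension at most $d-1$.

\section{Results about $n$-convex restrictions}\label{secn}

From now on $d=1$ and $n\ge3$. We first find a map $S$ which leaves no good pair with one point in each child. No such map exists for $n=2$, because then the pair $0,1$ is good for every $h\in\cF$.

\begin{lemma}\label{lemS}
There is an absolute constant $C$ with the following property. For each $n\ge3$ there are $\beta_0\in(0,1)$, $\sigma>0$ and $S=S_{w,m,g}$, with $g$ Lipschitz and $w<1/2<m=w^{\beta_0}$, such that
$$1-\beta_0\le\min\{5/6,\ C/\sqrt n\}$$
and the following holds. Let $h=S\tilde h$, where $\tilde h\in\cF$ and $\tilde h(t)\le2t^{\beta_0}$. Then for all $a\in[0,w]$ and $b\in[1-w,1]$ there are $i<j$ with $H_j(a,b)\le H_i(a,b)-\sigma$.
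\end{lemma}

\begin{proof}
It suffices to prove the inequality for the step function $g$ which equals $m$ to the left of $1/2$ and $1-m$ to the right. Indeed, replacing the jump by a linear piece on $[1/2-\kappa,1/2+\kappa]$ changes each $H_i(a,b)$ by at most $2\kappa n/(1-2w)$, and $\kappa$ can be arbitrarily small.

Our first choice of parameters works for every $n\ge3$. Take $w=1/16$ and $m=5/8$. Then $\beta_0>1/6$, since $(8/5)^6>16$. Put $P(t)=(t-a)(b-t)$. On $[0,w]$ we have $P'>0$ and $h\le m$, so
$$\int_a^wP\,dh=\int_a^w(m-h)P'\,dt\le\int_0^w(m-h(t))(a+b-2t)\,dt.$$
By symmetry,
$$\int_{1-w}^bP\,dh\le\int_0^w(m-h(t))(2-a-b-2t)\,dt .$$
Since $\int_0^w(m-h)=mw/2$, we obtain
$$\int_a^bP\,dh\le mw-(2m-1)P(1/2)\le\frac5{128}-\frac14\Big(\frac7{16}\Big)^2=-\frac9{1024}.$$
Now $u(1-u)=\sum_{i=0}^{n-1}\frac{i(n-1-i)}{(n-1)(n-2)}B_i(u)$, and the coefficients lie in $[0,1]$. By \eqref{bern}, some difference $H_{i+1}-H_i$ is at most $-9/(1024n)$.

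Our second choice works for all large $n$. Take $w=1/2-1/n$ and $m=1/2+9/\sqrt n$, so that $1-\beta_0=O(n^{-1/2})$. The assumptions on $\tilde h$ give
$$h(t)=m-(2m-1)\mathbf 1_{\{t>1/2\}}+e(t),\qquad|e(t)|\le2|t-1/2|^{\beta_0}\qquad(t\ne1/2).$$
Define $u\in(0,1)$ by $a+(b-a)u=1/2$, and let
$$i=\max\{0,\lfloor nu-\sqrt n\rfloor\},\qquad j=\min\{n,\lceil nu+\sqrt n\rceil\}.$$
Each of the events $U_i\ge u$ and $U_j\le u$ has probability at most $1/4$. This is trivial for the indices $0$ and $n$, and otherwise it is Chebyshev's inequality. Also $\E|U_i-u|$ and $\E|U_j-u|$ are at most $2/\sqrt n$. Consequently
$$H_j(a,b)-H_i(a,b)\le-\frac{2m-1}2+4\Big(\frac2{\sqrt n}\Big)^{\beta_0}=\frac{-9+8+o(1)}{\sqrt n}.$$
This is negative for large $n$, uniformly in $a$, $b$ and $\tilde h$. We use the first choice for the finitely many remaining $n$.
\end{proof}

We fix these objects and put
\begin{equation}\label{cn}
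c_n=\frac1{1-\beta_0}\ge\max\{6/5,\ c\sqrt n\},
\end{equation}
where $c>0$ is absolute. \emph{Strict} $n$-convexity means that all the divided differences in the definition are positive.

\begin{lemma}\label{lemmodel}
Let $\beta_0\le\beta<1$ and $s=1-c_n(1-\beta)$. There are $h\in\cF\cap C^\beta[0,1]$ and a constant $C$ such that, if $F^{(n-1)}=h$ and $F$ is strictly $n$-convex on $A$, then $\cN_r(A)\le Cr^{-s}\log(2/r)$ for $0<r<1$.
\end{lemma}

\begin{proof}
Let $S^0$ be the map with $w=m=1/2$. In the construction of Section \ref{secnot}, take $S_k=S$ if $M_{k-1}\le W_{k-1}^\beta$, and $S_k=S^0$ otherwise. The first step multiplies $M_{k-1}/W_{k-1}^\beta$ by $w^{\beta_0-\beta}\in[1,1/w]$, and the second by $2^{\beta-1}$. Hence
$$1/2\le M_k/W_k^\beta\le1/w\quad\text{for all }k.$$
By Lemma \ref{lemhol} we have $h\in C^\beta$, and by scaling $[h_k]_\beta\le2[h]_\beta$.

For both maps $1/2\le m_j\le w_j^{\beta_0}$. So if $w_{k+1}\cdots w_{j+1}<t\le w_{k+1}\cdots w_j$, then
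$$h_k(t)\le m_{k+1}\cdots m_j\le2m_{k+1}\cdots m_{j+1}\le2t^{\beta_0}.$$
Thus Lemma \ref{lemS} applies to $h_{k-1}=Sh_k$ whenever $S_k=S$.

Choose an integer $L$ with $4[h]_\beta L^{-\beta}<\sigma$. Call a basic interval \emph{rich} if it contains at least $Ln$ points of $A$. Suppose that $S_k=S$ and that a basic interval of level $k-1$ has two rich children. Rescale it to $[0,1]$. Each child then contains $n$ points of $A$ in an interval of length at most $1/L$. This contradicts Lemmas \ref{lempairs}(i) and \ref{lemS}.

Hence there are at most $2^{\nu_k}$ rich intervals of level $k$, where $\nu_k$ is the number of $j\le k$ with $S_j=S^0$. Since
$$2^{(1-\beta_0)\nu_k}=W_k^{\beta_0}/M_k\le2W_k^{\beta_0-\beta},$$
we have $2^{\nu_k}=O(W_k^{-s})$.

On a gap $h$ is non-increasing, so $F$ is $n$-concave there, and the gap contains at most $n$ points of $A$. If $[0,1]$ is not rich, we are done. Otherwise every point of $A$ outside the rich intervals of level $k$ lies in the gap, or in a non-rich child, of a rich interval of lower level. There are at most $(2L+1)nk2^{\nu_k}$ such points. Choosing $k$ with $W_k\le r<W_{k-1}$ completes the proof.
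\end{proof}

The next lemma turns a single example into a dense set of examples.

\begin{lemma}\label{lemcopy}
Let $0<\beta<1$ and $0\le\alpha\le n-1+\beta$. Suppose that $h=F^{(n-1)}\in C^\beta[0,1]$, $h(0)=0$ and $h(1)=1$. Then for a dense set of $f\in C_1^\alpha[0,1]$ there is an integer $K$ such that every $A\in\cA_n(f)$ has the form $\bigcup_{j=0}^{K-1}(j+A_j)/K$, where $F$ is strictly $n$-convex on each $A_j\subset[0,1]$.
\end{lemma}

\begin{proof}
Let $\phi$ be the $1$-periodic extension of $h(t)-t$. Take a smooth $f_0$ with $\cL^\alpha(f_0)<1$, and let $\Lambda>\sup|f_0^{(n)}|$. Define $\Phi$ by $\Phi^{(n-1)}(t)=\Lambda\phi(Kt)/K$, with all lower derivatives vanishing at $0$. The $C^{n-1+\beta}$ norm of $\Phi$ is $O(K^{\beta-1})$. So the functions $f=f_0+\Phi$ with large $K$ give a dense set.

On $[j/K,(j+1)/K]$ the function $\Lambda K^{-n}F(Kt-j)-f(t)$ has $n$th derivative $\Lambda-f_0^{(n)}>0$. Hence $F(Kt-j)$ is strictly $n$-convex on every subset of this interval on which $f$ is $n$-convex.
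\end{proof}

\begin{theorem}\label{thup}
Let $n\ge3$ and $0\le\alpha<n$. For a generic $f\in C_1^\alpha[0,1]$, every set $A$ on which $f$ is $n$-convex or $n$-concave satisfies
$$\dimh A\le\ldimm A\le\max\{0,\ 1-c_n(n-\alpha)\},$$
with $c_n$ as in \eqref{cn}.
\end{theorem}

\begin{proof}
Take $\beta=\max\{\beta_0,\alpha-n+1\}$. The right-hand side is then the number $s$ of Lemma \ref{lemmodel}. Let $\cG_j$ consist of those $f$ for which there is $r<1/j$ such that $\cN_r(A)\le r^{-s-1/j}$ for all compact $A\in\cA_n(f)$. By Lemmas \ref{lemmodel} and \ref{lemcopy}, $\cG_j$ is dense.

It is also open. Otherwise there are $f\in\cG_j$, with its number $r$, functions $f_k\to f$, and compact sets $A_k\in\cA_n(f_k)$ with $\cN_r(A_k)>r^{-s-1/j}$. By \eqref{limit}, a subsequence of the $A_k$ converges to some $A\in\cA_n(f)$. Any cover of $A$ by open balls eventually covers the sets of this subsequence, a contradiction. Every $f\in\bigcap_j\cG_j$ satisfies the required bound for $n$-convex restrictions.
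\end{proof}

We turn to lower bounds, which hold for all functions.

\begin{theorem}\label{thlow}
Let $\alpha<n$, and suppose that $\gamma=1-10^5\sqrt n\,(n-\alpha)>0$. Then every $f\in C^\alpha[0,1]$ is $n$-convex or $n$-concave on a compact set $A$ with $\cH^\gamma(A)>0$.
\end{theorem}

\begin{proof}
We use a stopping time iteration, in the spirit of the Calder\'on--Zygmund and Krylov--Safonov arguments. On an interval where $h=f^{(n-1)}$ is nearly linear, either $f$ is $n$-convex on a set of positive measure, or there are many subintervals on which the slope of $h$ is larger by a factor $1+\theta$, with $\theta\asymp n^{-1/2}$. We keep a well separated family of these and repeat. The gain in the $p$th power of the slope, where $p\asymp\sqrt n$, pays for the length that is discarded. The H\"older condition limits the total gain.

Put
$$\eps=n-\alpha,\quad\eta=(2n)^{-1/2},\quad\theta=\frac\eta{222},\quad q=\frac{100}\theta,\quad p=10^5\sqrt n.$$
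Then $p\ge3q$ and $\gamma=1-p\eps$. For $J=[u,v]$ write $s(J)=(h(v)-h(u))/(v-u)$. We may assume that $h$ is not constant. After multiplying $f$ by a non-zero constant, $[h]_{1-\eps}\le1$ and some interval has positive slope. In particular
\begin{equation}\label{slope}
s(J)\le|J|^{-\eps}.
\end{equation}
We may also assume that every set in $\cA_n(f)$ is Lebesgue null, since otherwise its closure proves the theorem.

\medskip\noindent{\it Step 1: straight intervals.}
Call $J$ \emph{straight} if $s(J)>0$ and the oscillation of $h(t)-s(J)t$ on $J$ is at most $2s(J)|J|/q$. Every interval $J_0$ of positive slope contains a straight $J$ with
\begin{equation}\label{straight}
|J|\,s(J)^q\ge|J_0|\,s(J_0)^q.
\end{equation}
Indeed, let $J$ maximize the left-hand side among the subintervals of positive slope. The maximum exists by \eqref{slope}, since $q\eps<1$. Rescale so that $J=[0,1]$, $h(0)=0$ and $h(1)=1$. Maximality gives $h(t)\le t^{1-1/q}\le t+1/q$, and likewise $1-h(t)\le1-t+1/q$. So $J$ is straight.

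For a straight $I$ and $R\ge0$, call $z\in I$ \emph{$R$-controlled in $I$} if
$$|h(t)-h(z)-s(I)(t-z)|\le\eta\,s(I)\max\big\{|t-z|,\sqrt{R|t-z|}\big\}\quad\text{for all }t\in I.$$
By Lemma \ref{lemsqrt}, two distinct $R$-controlled points at distance at least $R$ form a good pair.

\medskip\noindent{\it Step 2: the inductive claim.}
Fix $\delta>0$. We claim that for every straight $I$ there are a number $R\ge|I|$, a finite set $A$ in the middle half of $I$, and a measure $\mu$ on $A$, such that
\begin{itemize}
\item[(a)] all pairs in $A$ are good, and all points of $A$ are $R$-controlled in $I$;
\item[(b)] $\mu(A)=R\,s(I)^p$;
\item[(c)] $\mu(V)\le100|V|^\gamma+8n\delta^\gamma$ for every interval $V$.
\end{itemize}

If $|I|\le\delta$, let $A$ consist of the midpoint $z$ of $I$. Put $R=8n|I|^{1-2\eps}s(I)^{-2}$ and define $\mu$ by (b). By \eqref{slope} we have $R\ge|I|$, $\mu(A)\le8n|I|^\gamma$, and
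$$|h(t)-h(z)-s(I)(t-z)|\le2|I|^{1/2-\eps}|t-z|^{1/2}=\eta\,s(I)\sqrt{R|t-z|}.$$
This proves the claim for such $I$.

It remains to prove the claim for $I$, assuming it for all straight intervals of length at most $|I|/2$. Rescale so that $I=[0,1]$ and $s(I)=1$, and divide all masses by the original value of $|I|s(I)^p$. This preserves (a) and (b). We return to the original units when we check (c).

\medskip\noindent{\it Step 3: stopping.}
Put $\varphi(t)=h(t)-t$ and $\psi(t)=\varphi(t)-\theta t$. The oscillation of $\varphi$ on $I$ is at most $\theta/50$. Call $J\subset I$ \emph{steep} if $s(J)\ge1+\theta$. A steep interval therefore has length at most $1/50$.

As in Riesz's rising sun lemma, consider the continuous non-increasing function $\psi^*(t)=\max_{[t,1]}\psi$. The measure $\nu=-d\psi^*$ has mass at most $2\theta$. Let $X$ be the set of $x\in[1/3,2/3]$ such that $\nu(V)\le24\theta|V|$ for all open intervals $V\ni x$. The uncentered maximal inequality on the line holds with constant $2$, so $|X|\ge1/3-1/6=1/6$.

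For $x\in X$ let $r(x)$ be the largest length of a steep interval $J$ with $\dist(x,J)\le|J|$. Put $r(x)=0$ if there is none. We claim that
\begin{equation}\label{osc}
\osc\big(\varphi,\ I\cap[x-\rho,x+\rho]\big)\le74\theta\rho=\eta\rho/3\qquad\text{for }\rho>r(x).
\end{equation}
For $\rho>1/6$ this follows from straightness. Otherwise let $|t-x|\le\rho$. No interval $[t,v]$ with $v\ge x+2\rho$ is steep. Hence
$$\psi^*(x+2\rho)\le\psi(t)\le\psi^*(x-\rho).$$
The outer terms differ by at most $72\theta\rho$, which gives \eqref{osc}.

By \eqref{osc}, the points with $r(x)=0$ are $0$-controlled. By Lemma \ref{lempairs}(ii) they form a set in $\cA_n(f)$, which is null. Thus $r(x)>0$ for almost every $x\in X$.

\medskip\noindent{\it Step 4: passing to a subinterval.}
Let $x\in X$ and $r=r(x)>0$. There is a steep interval of length $r$ in $[x-2r,x+2r]$. By \eqref{straight} it contains a straight interval $J_x$, of length $\ell$ and slope $\sigma=\sigma_x$, with
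$$\ell\sigma^q\ge r(1+\theta)^q\ge100r.$$
In particular $\sigma^q\ge100$. Let $R_x$, $A_x$ and $\mu_x$ be given by the inductive hypothesis for $J_x$, and put
\begin{equation}\label{rhox}
\rho_x=R_x\sigma^{2q}\ge\ell\sigma^{2q}\ge10^4r^2/\ell\ge10^4r.
\end{equation}

We show that every $z\in A_x$ is $\rho_x$-controlled in $I$. If $t\in J_x$, then $|t-z|\le R_x$, and (a) for $J_x$ gives
$$|\varphi(t)-\varphi(z)|\le(\eta\sigma+\sigma-1)\sqrt{R_x|t-z|}\le\eta\sigma^q\sqrt{R_x|t-z|}=\eta\sqrt{\rho_x|t-z|}.$$
Here we used Bernoulli's inequality and $\eta q\ge1+\eta$. If $t\in I\setminus J_x$, then $|t-z|\ge\ell/4$, so $r\le\sqrt{\rho_x|t-z|}$ by \eqref{rhox}. Now \eqref{osc} gives
$$|\varphi(t)-\varphi(z)|\le\frac\eta3\big(2r+|t-z|\big)\le\eta\max\big\{|t-z|,\sqrt{\rho_x|t-z|}\big\}.$$

\medskip\noindent{\it Step 5: selection.}
The intervals $(x-2\rho_x,x+2\rho_x)$ cover almost all of $X$, so they cover a compact set of measure at least $1/8$. By the finite Vitali lemma there is a finite set $Y$ of centers whose intervals are disjoint and have total length at least $1/24$. Thus $\sum_{x\in Y}\rho_x\ge1/96$. Put
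$$R=100\sum_{x\in Y}\rho_x,\qquad A=\bigcup_{x\in Y}A_x,\qquad\mu=\sum_{x\in Y}100\,\sigma_x^{2q-p}\mu_x.$$
Then $R\ge1$. Since $r(x)\le1/50$, we have $A\subset[1/4,3/4]$. By disjointness and \eqref{rhox},
\begin{equation}\label{sep}
\dist(A_x,A_y)\ge\rho_x+\rho_y\qquad\text{for distinct }x,y\in Y.
\end{equation}
Together with Step 4 and the inductive hypothesis, this proves (a). Since $\mu(A_x)=100\rho_x$, (b) holds too.

The coefficients $100\sigma_x^{2q-p}$ are at most $1$, because $p\ge3q$. So (c) is inherited if $V$ meets at most one of the sets $A_x$. If $V$ meets at least two, then by \eqref{sep} the corresponding numbers $\rho_x$ sum to at most $|V\cap I|$. In the original units this gives
$$\mu(V)\le100|V\cap I|\,s(I)^p\le100|V\cap I|\,|I|^{-p\eps}\le100|V|^\gamma.$$
This completes the induction.

\medskip\noindent{\it Step 6: the limit.}
Fix a straight $I$ and let $\delta\to0$. The measures given by the claim have bounded masses, and these are at least $|I|s(I)^p$. So a subsequence converges weakly to a non-zero measure $\mu$, with $\mu(V)\le100|V|^\gamma$ for all intervals $V$. Its support has positive $\cH^\gamma$ measure. Every pair in the support is a limit of good pairs, and so it is good. Lemma \ref{lempairs}(ii) finishes the proof.
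\end{proof}

\begin{theorem}\label{thD}
Let $n\ge3$ and $0\le\alpha<n$. For a generic $f\in C_1^\alpha[0,1]$,
$$\sup\{\dimh A:\ f|_A\text{ is $n$-convex or $n$-concave}\}=D_n(\alpha).$$
Moreover,
$$\max\{0,\ 1-10^5\sqrt n\,(n-\alpha)\}\le D_n(\alpha)\le\max\{0,\ 1-c_n(n-\alpha)\}.$$
\end{theorem}

\begin{proof}
The inequalities follow from Theorems \ref{thup} and \ref{thlow}. For $\alpha\le n-1$, Theorem \ref{thup} also gives the first assertion.

Let $n-1<\alpha<n$ and $D_n(\alpha)<s<1$. Choose $F\in C^\alpha[0,1]$ such that all sets in $\cA_n(F)\cup\cA_n(-F)$ have dimension less than $s$. Then $h=F^{(n-1)}$ is not monotone. After restricting to a subinterval, rescaling and subtracting a polynomial, we have $h(0)=0$ and $h(1)=1$. By Lemma \ref{lemcopy}, for a dense set of $f$ all sets in $\cA_n(f)$ are $\cH^s$-null.

Let $\cG_j$ consist of those $f$ for which every compact $A\in\cA_n(f)$ has a cover by open intervals $V_k$ with $\sum|V_k|^s<1/j$. We have just seen that $\cG_j$ is dense. It is open by \eqref{limit}, as in the proof of Theorem \ref{thup}. So the supremum is generically at most $s$. Let $s$ decrease to $D_n(\alpha)$ along a sequence. The reverse inequality holds by the definition of $D_n(\alpha)$.
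\end{proof}

By Theorem \ref{thD}, $D_3(\alpha)=0$ for $\alpha\le13/6$. A direct argument shows that $D_3$ becomes positive not much later.

\begin{proposition}\label{prop3}
$D_3(\alpha)>0$ for $\alpha\ge2.35$.
\end{proposition}

\begin{proof}
Let $\beta=0.35$ and $h=f''$. We may assume that $[h]_\beta\le1$ and that $h$ has a positive increment on some interval. Since $2^\beta(1+\beta)(2+\beta)>4$, we can fix $\gamma\in(0,\beta)$ satisfying the same inequality.

For $J=[u,v]$ put $P(J)=(h(v)-h(u))/|J|^\gamma$. Then $P(J)\le|J|^{\beta-\gamma}$. Call $J$ \emph{extremal} if $P(J)>0$ and $J$ maximizes $P$ among its own subintervals. Every $J_0$ with $P(J_0)>0$ contains an extremal $J$ with $P(J)\ge P(J_0)$.

Rescale an extremal $J$ so that $J=[0,1]$, $h(0)=0$ and $h(1)=1$. Then
\begin{equation}\label{ext}
\gamma t\le1-(1-t)^\gamma\le h(t)\le t^\gamma\le1-\gamma(1-t).
\end{equation}
For the pair $0,1$ this gives $H_1-H_0\ge\gamma/3$, $H_3-H_2\ge\gamma/3$, and
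$$H_2-H_1\ge\int_0^{1/2}(2-4t)(1-2t^\gamma)\,dt=\frac12-\frac{2^{1-\gamma}}{(1+\gamma)(2+\gamma)}>0 .$$
As $(a,b)\to(0,1)$, we have $H_i(a,b)\to H_i(0,1)$ uniformly over all $h$ satisfying \eqref{ext}. So there is $\tau=\tau(\gamma)\in(0,1/3)$ such that all pairs $a\in[0,\tau]$, $b\in[1-\tau,1]$ are good. By \eqref{ext}, each of these two end intervals contains an extremal $J'$ with $P(J')\ge\gamma\tau P(J)$.

Iterate this, and put $\kappa=(\gamma\tau)^{1/(\beta-\gamma)}$. Generation $k$ consists of $2^k$ intervals whose lengths and mutual distances are at least $c_f\kappa^k$, for some $c_f>0$. Giving each of them mass $2^{-k}$, we see that the resulting Cantor set has dimension at least $\log2/\log(1/\kappa)$. This number does not depend on $f$. All pairs in the set are good, so Lemma \ref{lempairs}(ii) applies.
\end{proof}

The last theorem shows that the order $n^{-1/2}$ in Theorem \ref{thlow} cannot be improved even if one asks only for a perfect set.

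\begin{theorem}\label{thperf}
For every sufficiently large $n$ there is $f\in C^{\,n-540/\sqrt n}[0,1]$ such that every set on which $f$ is $n$-convex or $n$-concave has at most one accumulation point.
\end{theorem}

\begin{proof}
We use a self-affine function of Bolzano's type. Put $v=180/\sqrt n$ and $w=(1-v)/2$. The expression $2w^\beta-v^\beta$ equals $1-2v$ at $\beta=1$. At $\beta=1-3v$ it equals $1+(3\log2-2)v+o(v)$, which exceeds $1$ for large $n$. Choose $\beta\in(1-3v,1)$ with $2w^\beta-v^\beta=1$. By the contraction principle there is $h\in\cF$ with
$$h(t)=w^\beta h(t/w)\ \text{ on }[0,w],\qquad h(t)=w^\beta-v^\beta h((t-w)/v)\ \text{ on }[w,1-w].$$

Divide $[0,1]$ repeatedly in the proportions $w:v:w$, and call the resulting intervals \emph{cells}. On a cell $J$, both the oscillation of $h$ and the absolute value of its increment equal $|J|^\beta$. The increment on a middle child has the opposite sign to those on the outer children.

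For $0<L<1$, the maximal cells of length at most $L$ tile $[0,1]$. Of any two adjacent tiles, at least one is an outer child of its parent, and so is longer than $L/3$. Hence seven tiles cover any interval of length $L$, and $[h]_\beta\le7$. Let $f^{(n-1)}=h$. Then $f$ has the stated smoothness.

Now let $a<b$ and $L=b-a$. The tiling at scale $L/4$ shows that $[a,b]$ contains a cell longer than $L/12$. On one child of this cell $h$ rises by at least $(vL/12)^\beta=15^\beta(L/\sqrt n)^\beta$, and on another it falls by at least as much.

For $t\in[a,b]$ let $i(t)$ be the integer nearest to $n(t-a)/L$. Then $\E|U_{i(t)}-(t-a)/L|\le1/\sqrt n$, so
$$|H_{i(t)}(a,b)-h(t)|\le7(L/\sqrt n)^\beta.$$
For large $n$ we have $15^\beta>14$. Hence the sequence $H_i(a,b)$ is neither non-decreasing nor non-increasing. By Lemma \ref{lempairs}(i) with $\tau\to0$, the points $a$ and $b$ cannot both be accumulation points of a set on which $f$ is $n$-convex or $n$-concave.
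\end{proof}

\end{document}
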